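\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\Lf}{f^*\mathcal L_\psi}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{Weights of hypergeometric exponential sums on reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the weights of the exponential sum attached to a nondegenerate Laurent polynomial on a connected reductive group over a finite field. The cohomology lies in the middle degree, its dimension is an explicit integral over the Newton polytope, and a recursion over the faces gives the number of Frobenius eigenvalues of each weight. This replaces the estimate of Fu, Li and Liu by the optimal one. The group need not be split, the representations need not lift to characteristic zero, and a multiplicative twist is allowed.
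\end{abstract}

\maketitle

\section*{Introduction}

Fix a finite field $k$ of characteristic $p$ with $q$ elements, a prime $\ell\ne p$, and a nontrivial character $\psi:k\to\Ql^*$. Write $k_m$ for the extension of $k$ of degree $m$. Our subject is the size of the sums
$$S_m=\sum_{g\in G(k_m)}\psi\big(\mathrm{Tr}_{k_m/k}f(g)\big),$$
where $G$ is a connected reductive group over $k$ and $f$ is a regular function on $G$. As in \cite{FL,FLL}, we present $f$ as a \emph{Laurent polynomial}
$$f(g)=\sum_{j=1}^N\mathrm{Tr}(A_j\rho_j(g)).$$
Here the $\rho_j:G\to\mathrm{GL}(V_j)$ are representations over $k$, and $A=(A_j)$ is a $k$-point of $\mathbb V=\prod_j\mathrm{End}(V_j)$. Thus $f=\phi_A\circ\iota$, where $\iota=(\rho_j):G\to\mathbb V$ and $\phi_A(B)=\sum_j\mathrm{Tr}(A_jB_j)$. The group $H=G\times G$ acts on $\mathbb V$ by $(g,h)B=\iota(g)B\iota(h)^{-1}$.

Choose a maximal torus $T$ and a Borel subgroup $B^+\supset T$ of $G_{\bar k}$. Put $d=\dim G$ and $r=\dim T$. We write $\Lambda$ for the character lattice, $W$ for the Weyl group, $R\supset R^+\supset\Pi$ for the roots, positive roots and simple roots, $H_\alpha$ for the coroots, $\rho$ for the half sum of $R^+$, and $\mathfrak C\subset\Lambda_\R$ for the dominant chamber. Let $\Delta\subset\Lambda_\R$ be the convex hull of $0$ and the weights of the $V_j$; it is called $\Delta_\infty$ in \cite{FLL}. The morphism $\iota$ is quasi-finite exactly when $\dim\Delta=r$. For a face $\tau$ of $\Delta$, let $e(\tau)\in\mathbb V(\bar k)$ project each $V_j$ onto its weight spaces with weights in $\tau$, along the other weight spaces.

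\begin{definition}[\cite{FL,FLL}]\label{def:nondeg}
We call $f$ \emph{nondegenerate} if, for each face $\tau$ of $\Delta$ with $0\notin\tau$, the function $(g,h)\mapsto\phi_A((g,h)e(\tau))$ on $H_{\bar k}$ has nowhere vanishing differential.
\end{definition}

Fu, Li and Liu \cite{FLL} prove that if $\iota$ is quasi-finite and $f$ is nondegenerate, then
$$|S_m|\le \Vol(\Delta)\,q^{md/2},\qquad \Vol(\Delta)=d!\int_{\Delta\cap\mathfrak C}F(\lambda)^2\,\mathrm d\lambda,\qquad F(\lambda)=\prod_{\alpha\in R^+}\frac{\lambda(H_\alpha)}{\rho(H_\alpha)},$$
where $\Lambda$ has covolume $1$. They assume that $G$ is split and that the $\rho_j$ lift to a $p$-adic ring of integers. Earlier, Fu and Li \cite{FL} had obtained this bound at almost all primes for data given in characteristic zero. In both papers $\Vol(\Delta)$ is only an upper bound for the rank of the relevant sheaf, and the weights are only bounded from above.

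To state the exact result, let $\partial_\alpha$ be the derivative on $\Lambda_\R$ along $\alpha$, and put
$$\Phi=\prod_{\alpha\in R^+}(1-\partial_\alpha)\,F,\qquad \nu=\int_0^\infty e^{-t}\int_{t\Delta\cap\mathfrak C}\Phi(\lambda)^2\,\mathrm d\lambda\,\mathrm dt .$$
If $\Psi_i$ is the part of $\Phi^2$ of degree $i$, then $\nu=\sum_i(r+i)!\int_{\Delta\cap\mathfrak C}\Psi_i\,\mathrm d\lambda$, and the term $i=d-r$ is $\Vol(\Delta)$. An algebraic number has \emph{weight} $i$ if all its complex absolute values equal $q^{i/2}$.

\begin{theorem}\label{thm:main}
Let $G$ be any connected reductive group over $k$. Assume that $\iota$ is quasi-finite and $f$ is nondegenerate. Let $E(x)=\sum_ie_ix^i$ be the polynomial defined in \ref{ss:rec}, which depends only on the root datum and on $\Delta$.
\begin{enumerate}[(i)]
\item There are algebraic numbers $\gamma_1,\dots,\gamma_\nu$ with $S_m=(-1)^d\sum_j\gamma_j^m$ for all $m$. Each has an integer weight $\le d$, and exactly $e_i$ of them have weight $i$.
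\item We have
$$|S_m|\le E(q^{m/2})\le\nu\,q^{md/2},\qquad \limsup_{m\to\infty}\frac{|S_m|}{E(q^{m/2})}=1 .$$
In particular $\limsup_m|S_m|q^{-md/2}=e_d$.
\item We have $E(x)=\nu x^d$ if and only if $0$ is an interior point of $\Delta$.
\end{enumerate}
\end{theorem}

So the estimate is optimal for every nondegenerate $f$. The gain over $\Vol(\Delta)$ can be large. For the standard representation of $\mathrm{Sp}_{2n}$ we get $\nu=2^n$, while $\Vol(\Delta)$ is $24$ for $n=2$ and $1744$ for $n=3$. Theorem \ref{thm:coh} gives the cohomological statement, with a multiplicative twist.

For a torus, these are results of Adolphson and Sperber \cite{AS1,AS2}, Denef and Loeser \cite{DL}, and Fu \cite{Fu}. We follow the plan of Denef and Loeser: compactify, prove tameness at infinity, and use the purity of intersection cohomology. The integral $\nu$ is due to Kiritchenko \cite{Ki}, for whom it is, up to sign, the Euler characteristic of a generic hyperplane section of a complex reductive group. The local intersection cohomology of complex group embeddings was computed, by another recursion, by Brion and Joshua \cite{BJ}. We prove the versions of these last two results that we need in characteristic $p$.

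Section 1 defines $E$, states the cohomological theorem, and derives Theorem \ref{thm:main} from it. Section 2 studies Artin--Schreier sheaves along a normal crossing divisor. Section 3 describes two equivariant embeddings of $G$. Section 4 proves the cohomological theorem and gives examples. The appendix computes the Chern numbers that are used.

\section{The weight polynomial}

Outside Remark \ref{rem} we assume $\dim\Delta=r$.

\subsection{Dominant faces}
Let $\Lambda^\vee_\R$ be the dual of $\Lambda_\R$. For $v\in\Lambda_\R^\vee$, let $\tau_v$ be the face of $\Delta$ on which $v$ is maximal, and put $J_v=\{\alpha\in\Pi:\alpha(v)=0\}$. Let $\mathcal F$ be the set of faces that contain $0$ and equal $\tau_v$ for some dominant $v$. It contains $\Delta$. It also contains the smallest face through $0$, because that face is $W$-stable. For $\tau\in\mathcal F$ and $J\subset\Pi$, put
\begin{gather*}
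I_\tau=\Pi\cap\R\tau,\qquad K_\tau=\{\alpha\in\Pi:H_\alpha\text{ vanishes on }\tau\},\\
\Omega(\tau,J)=\{v\text{ dominant}:\tau_v=\tau,\ J_v=J\},
\end{gather*}
where $\R\tau$ is the linear span. The sets $I_\tau$ and $K_\tau$ are disjoint and orthogonal. Let $R_J^+$ and $W_J$ be the positive roots and the Weyl group generated by $J$. Put $n_J=|R_J^+|$ and $W_J(z)=\sum_{w\in W_J}z^{l(w)}$, so that $W_J(z)=z^{n_J}W_J(1/z)$.

\begin{lemma}\label{lem:faces}
Let $\tau\in\mathcal F$.
\begin{enumerate}[(i)]
\item A simple reflection $s_\alpha$ preserves $\tau$ if and only if $\alpha\in I_\tau\cup K_\tau$.
\item $\Omega(\tau,J)$ is nonempty if and only if $J=I_\tau\cup J'$ with $J'\subset K_\tau$. It is then a relatively open convex cone of dimension $r-\dim\tau-|J'|$. Its closure consists of the dominant $v$ with $\tau_v\supset\tau$ and $J_v\supset J$.
\item $\tau\cap\mathfrak C=\{\lambda\in\tau:\lambda(H_\alpha)\ge0\text{ for }\alpha\in I_\tau\}$. In particular this set has dimension $\dim\tau$.
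\end{enumerate}
\end{lemma}

\begin{proof}
The $v$ with $\tau_v=\tau$ form an open convex cone in $\tau^\perp$.

(i) If $s_\alpha$ preserves $\tau$ and moves one of its points, then $\alpha\in\R\tau$. Conversely, $s_\alpha$ fixes $\tau$ pointwise if $\alpha\in K_\tau$, and fixes $\tau^\perp$ pointwise if $\alpha\in I_\tau$.

(ii) Let $v$ be dominant with $\tau_v=\tau$. By (i) we have $I_\tau\subset J_v\subset I_\tau\cup K_\tau$. The average $v_0$ of $v$ over $W_{I_\tau\cup K_\tau}$ is dominant, so it lies in $\Omega(\tau,I_\tau\cup K_\tau)$. The roots in $K_\tau$ are linearly independent forms on $\tau^\perp$, since $\tau^\perp$ contains their coroots. Moving $v_0$ slightly inside $\tau^\perp$ gives every $J'$, with the stated dimension. Finally, $\Omega(\tau,J)$ is the intersection of the relative interiors of two polyhedral cones. When it is nonempty, its closure is the intersection of these cones.

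(iii) Take $v\in\Omega(\tau,I_\tau)$, $\lambda\in\tau$ and $\alpha\in\Pi-I_\tau$. Then $(s_\alpha\lambda)(v)\le\lambda(v)$ and $\alpha(v)>0$, so $\lambda(H_\alpha)\ge0$. It follows that the $W_{I_\tau}$-translates of $\tau\cap\mathfrak C$ cover $\tau$.
\end{proof}

\subsection{The recursion}\label{ss:rec}
For $\tau\in\mathcal F$ put
$$d_\tau=\dim\tau+|R|-2n_{K_\tau},\qquad \nu_\tau=\frac1{|W_{K_\tau}|^2}\int_0^\infty e^{-t}\int_{t\tau\cap\mathfrak C}\Phi(\lambda)^2\,\mathrm d\lambda\,\mathrm dt,$$
where $\mathrm d\lambda$ is the measure on $\R\tau$ for which $\Lambda\cap\R\tau$ has covolume $1$. We have $d_\Delta=d$ and $\nu_\Delta=\nu$. For $\sigma\subset\tau$ in $\mathcal F$ put
$$\kappa_{\sigma\tau}(z)=(1-z)^{\dim\tau-\dim\sigma}\,\frac{W_{K_\sigma}(z)^2}{W_{K_\tau}(z)^2\,W_{K_\sigma\cap I_\tau}(z)} .$$
This is a polynomial, because $K_\tau$ and $K_\sigma\cap I_\tau$ are orthogonal subsets of $K_\sigma$. Put $P_{\tau\tau}=1$. For $\sigma\subsetneq\tau$, define $P_{\sigma\tau}(z)$ to be the sum of the terms of degree $<(d_\tau-d_\sigma)/2$ in
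\begin{equation}\label{eq:Xi}
\Xi_{\sigma\tau}(z)=\sum_{\sigma\subsetneq\upsilon\subset\tau}\kappa_{\sigma\upsilon}(z)\,z^{d_\tau-d_\upsilon}P_{\upsilon\tau}(1/z).
\end{equation}
Here and below, sums over faces run over $\mathcal F$. Define numbers $b_\tau$ and polynomials $E_\tau(x)$ by
\begin{gather}
b_\tau=\sum_{\sigma\subset\tau}(-1)^{\dim\tau-\dim\sigma}P_{\sigma\tau}(1)\,\nu_\sigma,\label{eq:b}\\
\sum_{\sigma\subset\tau}(-1)^{\dim\tau-\dim\sigma}P_{\sigma\tau}(x^2)\,E_\sigma(x)=b_\tau\,x^{d_\tau}.\label{eq:E}
\end{gather}
Finally put $E=E_\Delta$. Note that $E(1)=\nu_\Delta$, and that $E$ is linear in the family $(\nu_\tau)$.

\subsection{Multiplicative characters}\label{ss:chi}
Let $\theta:G'\to G$ be an \'etale isogeny of connected reductive $k$-groups whose kernel $\Gamma$ consists of $k$-points, and let $\chi:\Gamma\to\Ql^*$ be a character. The corresponding rank one summand $\mathcal L_\chi$ of $\theta_*\Ql$ has, on $G(k_m)$, the trace function
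$$\chi_m(g)=\chi(\mathrm{Fr}^m(g')g'^{-1}),\qquad \theta(g')=g .$$
These functions are characters. Examples are the composites of a homomorphism $G\to\mathbb G_m$ with a character of $k^*$, and all characters of $G(k)$ when $G$ is a torus.

Let $T'=\theta^{-1}(T)$, and let $T'_\tau$ be the subtorus whose cocharacters vanish on $\tau$. Call $\tau\in\mathcal F$ \emph{admissible} if $\chi$ is trivial on $\Gamma\cap T'_\tau$. The face $\Delta$ is always admissible, and every face in $\mathcal F$ is admissible if $\chi=1$. Put $\nu^\chi_\tau=\nu_\tau$ if $\tau$ is admissible, and $\nu^\chi_\tau=0$ otherwise. Define $b^\chi_\tau$ and $E^\chi$ by (\ref{eq:b}) and (\ref{eq:E}), with $\nu^\chi_\tau$ in place of $\nu_\tau$. We write $\mathcal L_\psi$ for the Artin--Schreier sheaf.

\begin{theorem}\label{thm:coh}
Assume that $\iota$ is quasi-finite and $f$ is nondegenerate.
\begin{enumerate}[(i)]
\item $H^i_c(G_{\bar k},\mathcal L_\chi\otimes\Lf)$ vanishes for $i\ne d$, and has dimension $\nu$ for $i=d$.
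\item The number of Frobenius eigenvalues of weight $i$ on $H_c^d$ is the coefficient of $x^i$ in $E^\chi(x)$.
\item The weight $d$ has multiplicity $b_\Delta^\chi$. Let $s$ be the least dimension of an admissible face. The lowest weight that occurs is $d-r+s$, and its multiplicity is the sum of the $\nu_\tau$ over the admissible faces of dimension $s$.
\end{enumerate}
\end{theorem}

The proof is completed in Section 4.

\subsection{Proof of Theorem \ref{thm:main}}
Take $\chi=1$. Part (i) follows from Theorem \ref{thm:coh}, the trace formula and \cite[3.3.1]{De}. It gives $|S_m|\le\sum_j|\gamma_j|^m=E(q^{m/2})$. By Dirichlet's approximation theorem, there are arbitrarily large $m$ for which all the $(\gamma_j/|\gamma_j|)^m$ are as close to $1$ as we wish. This proves (ii). Part (iii) follows from Theorem \ref{thm:coh}(iii), since $s$ is the dimension of the smallest face through $0$. \qed

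The same argument gives the optimal estimate for the sums twisted by $\chi_m$.

\begin{remark}\label{rem}
(1) In the setting of \cite{FLL}, the Frobenius traces on the fibre at $A$ of the isocrystal $\mathrm{Hyp}_{\pi,!}$ are the $S_m$, up to a sign and a Tate twist \cite[\S1]{FLL}. So this isocrystal has rank exactly $\nu$ on the nondegenerate locus, and the rank estimate of \cite{FLL} amounts to the inequality $\nu\le\Vol(\Delta)$. We do not use that inequality.

(2) If $\iota$ is not quasi-finite, let $G_0$ be the identity component of the reduced kernel of $\iota$. Then $f$ descends to a nondegenerate function on $G/G_0$. By Lang's theorem, $S_m$ is $|G_0(k_m)|$ times the corresponding sum on $G/G_0$, to which Theorem \ref{thm:main} applies.
\end{remark}

\section{Artin--Schreier sheaves at the boundary}

\subsection{}
In this section we work over $\bar k$. Let $Y$ be a smooth proper connected variety of dimension $n$, and let $D=\bigcup D_i$ be a simple normal crossing divisor. Let $Z=\sum a_iD_i$ with $a_i\ge0$, and let $f\in\Gamma(Y,\mathcal O(Z))$. Put $U=Y-D$ and $Y^\circ=Y-Z$. We assume:
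\begin{equation}\label{eq:lognd}
\text{the section $\mathrm df$ of $\Omega^1_Y(\log D)(Z)$ has no zero on the support of $Z$.}
\end{equation}
The $a_i$ may be divisible by $p$.

\begin{proposition}\label{prop:AS}${}$
\begin{enumerate}[(i)]
\item The maps $H^i_c(Y^\circ,\Lf)\to H^i(Y^\circ,\Lf)$ are bijective.
\item $\chi_c(U,\Lf)=(-1)^n\int_Yc_n\big(\Omega^1_Y(\log D)(Z)\big)$.
\end{enumerate}
\end{proposition}

Statements of this type go back to Katz \cite{Katz}, and (ii) belongs to the theory of clean ramification of Kato \cite{Kato} and Saito \cite{Sa}. We give a direct proof.

\subsection{A local model}\label{ss:model}
Let $x$ be a closed point of $Z$, and let $t_1,\dots,t_l$ be local equations of the components of $D$ through $x$. Write $f=u/t^{\mathbf a}$, where $t^{\mathbf a}=\prod t_i^{a_i}$ and $u$ is regular near $x$. Since
$$t^{\mathbf a}\,\mathrm df=\mathrm du-u\sum a_i\,\mathrm dt_i/t_i,$$
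condition (\ref{eq:lognd}) at $x$ says that either $\mathrm du,\mathrm dt_1,\dots,\mathrm dt_l$ are linearly independent at $x$, or $a_iu(x)\ne0$ in $\bar k$ for some $i$. Let $Y_x$ be a small neighbourhood of $x$. In both cases the morphism
$$Y_x\times\mathbb G_m^l\to\mathbb A^1\times\mathbb A^l,\qquad (x',\lambda)\mapsto\big(\lambda^{\mathbf a}u(x'),\ \lambda_1t_1(x'),\dots,\lambda_lt_l(x')\big)$$
is smooth at $(x,1)$. Write $(s,t)$ for the coordinates on the target. The morphism pulls $f_0=s/t^{\mathbf a}$ back to $f$, and the coordinate hyperplanes $t_i=0$ back to the $D_i$. By smooth base change, we may therefore compute stalks of direct images and of nearby cycles at $x$ in the model $(\mathbb A^1\times\mathbb A^l,f_0)$, at the point $(u(x),0)$.

\begin{lemma}\label{lem:tame}
The sheaves $R^if_!\Ql$ for $f:U\to\mathbb A^1$ are tame at $\infty$.
\end{lemma}

\begin{proof}
It suffices to use coefficients $\mathbb Z/\ell^e$. Let $y$ be the coordinate at $\infty$. Let $\mathcal G$ be the constant sheaf on $\{(x,y):x\in U,\ yf(x)=1\}$, extended by zero to $Y\times\mathbb A^1$. By proper base change, it is enough to show that the wild inertia group $\mathcal I$ at $y=0$ acts trivially on the stalks of the nearby cycles of $\mathcal G$. These stalks vanish on $Y^\circ$. At points of $Z$, by \ref{ss:model}, we may replace $\mathcal G$ by the extension by zero $\mathcal G_0$ of the constant sheaf on
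$$\{(s,t,y):t_1\cdots t_l\ne0,\ ys=t^{\mathbf a}\}.$$

The nearby cycle sheaves of $\mathcal G_0$ are constructible \cite[Th.~finitude, 3.2]{SGA}. So the subgroup $\mathcal I'\subset\mathcal I$ acting trivially on all of them is open and normal. For $\lambda\in\bar k^*$, the automorphism $(s,t,y)\mapsto(\lambda^{-1}s,t,\lambda y)$ preserves $\mathcal G_0$. Hence $\mathcal I'$ is stable under the automorphisms of $\mathcal I$ induced by lifts of $y\mapsto\lambda y$. The same then holds for the finite subgroup $\mathrm{Hom}(\mathcal I/\mathcal I',\mathbb F_p)$ of $\mathrm{Hom}(\mathcal I,\mathbb F_p)$.

Apply Artin--Schreier theory to the maximal tame extension of the local field at $y=0$. It identifies $\mathrm{Hom}(\mathcal I,\mathbb F_p)$ with the group of finite sums $\sum c_jy^{-j}$, where $c_j\in\bar k$ and $j$ runs over the positive rational numbers that are $p$-adic units. A lift of $y\mapsto\lambda y$ multiplies $c_j$ by a value of $\lambda^{-j}$, so each nonzero sum has an infinite orbit. Thus the finite $p$-group $\mathcal I/\mathcal I'$ has no quotient of order $p$, and it is trivial.
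\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:AS}]
(i) Let $j:Y^\circ\to Y$ be the inclusion. We show that $\mathcal K=Rj_*\Lf$ vanishes on $Z$, and we may work in the model. There $\mathbb G_a$ acts by $b\cdot(s,t)=(s+bt^{\mathbf a},t)$. The action preserves the open set $t^{\mathbf a}\ne0$ and changes $f_0$ into $f_0+b$. By smooth base change, the pullback of $\mathcal K$ by the action morphism is $\mathcal L_\psi\boxtimes\mathcal K$. The point $x=(s,0)$ is fixed. So the constant complex $\mathcal K_x$ on $\mathbb G_a$ is isomorphic to $\mathcal L_\psi\otimes\mathcal K_x$, which forces $\mathcal K_x=0$.

(ii) The sheaf $\mathcal L_\psi$ is lisse on $\mathbb A^1$ and has slope $1$ at $\infty$. By Lemma \ref{lem:tame} and the Grothendieck--Ogg--Shafarevich formula, for all but finitely many $b\in\bar k$,
$$\chi_c(U,\Lf)=\chi_c(U)-\chi_c(U\cap Y_b),$$
where $Y_b$ is the zero scheme of the section $f-b$ of $\mathcal O(Z)$.

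We claim that for almost all $b$, the scheme $Y_b$ is smooth and transversal to the strata of $D$. Near $x\in Y_b\cap Z$ it has the equation $u-bt^{\mathbf a}=0$. Here $u(x)=0$, so $\mathrm du,\mathrm dt_1,\dots,\mathrm dt_l$ are independent, and transversality follows. On $Y^\circ$, transversality fails only at zeros of $\mathrm df$ as a logarithmic form. By (\ref{eq:lognd}) these zeros form a proper scheme, on which $f$ takes finitely many values. This proves the claim.

Put $\mathcal T=T_Y(-\log D)$ and $\zeta=c_1(\mathcal O(Z))$. The logarithmic Gauss--Bonnet formula and adjunction give
$$\chi_c(U)=\int_Yc(\mathcal T),\qquad \chi_c(U\cap Y_b)=\int_Yc(\mathcal T)\frac{\zeta}{1+\zeta}.$$
The difference is $\int_Yc(\mathcal T)/(1+\zeta)=(-1)^n\int_Yc_n(\mathcal T^\vee\otimes\mathcal O(Z))$.
\end{proof}

\section{Equivariant embeddings}

\subsection{A toroidal compactification}\label{ss:X}
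We continue to work over $\bar k$. Choose a regular fan $\Sigma$ whose support is the dominant chamber of $\Lambda^\vee_\R$, such that $v\mapsto\max_\Delta v$ is linear on each cone. For $v$ in the relative interior $c^\circ$ of a cone $c$, the face $\tau_v$ and the set $J_v$ depend only on $c$. We denote them by $\tau_c$ and $J_c$. Let $\overline T$ be the toric variety of $\Sigma$, normalized so that $x_c=\lim_{t\to\infty}v(t)$ exists for cocharacters $v\in c^\circ$.

We use the following facts, valid in all characteristics \cite[6.2.3, 6.2.4]{BK}. The fan $\Sigma$ defines a smooth proper $H$-variety $X$ containing $G$ as a dense orbit. If $U^\pm$ are the unipotent radicals of $B^+$ and of its opposite $B^-$, the product map extends to an open immersion
\begin{equation}\label{eq:cell}
U^-\times\overline T\times U^+\hookrightarrow X .
\end{equation}
Every $H$-orbit meets $\overline T$ in exactly one $T$-orbit. It follows that the orbits are the $O_c=Hx_c$, and that $O_c$ has codimension $\dim c$. The closure $X_c=\bigsqcup_{c'\supset c}O_{c'}$ is smooth, and $D_c=X_c-O_c$ is a simple normal crossing divisor in it.

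If $c$ is a maximal cone, then $\tau_c$ is a vertex $\lambda_c$. The map $t\mapsto\lambda_c(t)^{-1}(1,\iota(t))$ extends, without zeros, to the affine chart of $\overline T$ defined by $c$. By (\ref{eq:cell}) and equivariance, $g\mapsto[1:\iota(g)]$ extends to an equivariant morphism
$$\varphi:X\to\mathbb P(\bar k\oplus\mathbb V).$$
For any cone $c$, the point $\varphi(x_c)$ is $[1:e(\tau_c)]$ if $0\in\tau_c$, and is $[0:e(\tau_c)]$ otherwise. Let $Z$ be the pullback of the hyperplane at infinity, so that $f$ is a section of $\mathcal O(Z)=\varphi^*\mathcal O(1)$. Then $X^\circ=X-Z$ is the union of the $O_c$ with $c$ in the subfan $\Sigma^\circ=\{c:0\in\tau_c\}$. Put $X_c^\circ=X_c\cap X^\circ$.

\begin{lemma}\label{lem:nd}
If $f$ is nondegenerate and $c\in\Sigma^\circ$, then $f|_{X_c}$ satisfies (\ref{eq:lognd}) for the triple $(X_c,D_c,Z|_{X_c})$.
\end{lemma}

\begin{proof}
An element $\xi$ of the Lie algebra of $H$ defines a vector field on $X_c$ that is logarithmic along $D_c$. Its contraction with $\mathrm df$ is the section of $\varphi^*\mathcal O(1)$ given by the linear form $B\mapsto\phi_A(\xi B)$. A point of $Z$ maps to $[0:B]$ with $B\in He(\tau)$ and $0\notin\tau$. By Definition \ref{def:nondeg}, $\phi_A(\xi B)\ne0$ for some $\xi$.
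\end{proof}

\subsection{An affine embedding}
Add finitely many simple $G$-modules to $\bigoplus V_j$, so as to get a representation $V$ whose weights generate the monoid $\Lambda\cap\R_{\ge0}\Delta$. This is possible because the monoid is finitely generated and $W$-stable. The weights of $V$ are nonpositive on the cones of $\Sigma^\circ$. So, as above, $G\to\mathrm{End}(V)$ extends to an equivariant morphism
$$\pi:X^\circ\to\mathrm{End}(V).$$
It is proper, since its composite with the projection to $\mathbb V$ is proper. Its image $M$ is an affine variety of dimension $d$, and $f$ is the pullback of a function on $M$, again denoted by $f$.

We have $\pi(x_c)=\varepsilon_{\tau_c}$, where $\varepsilon_\tau$ is the projection of $V$ onto the sum $V_\tau$ of the weight spaces with weights in $\R\tau$. So $M$ is the union of the orbits $M_\tau=H\varepsilon_\tau$ for $\tau\in\mathcal F$.

For $J\subset\Pi$, let $P_J=U_JL_J\supset B^+$ and $P_J^-=U_J^-L_J$ be the standard opposite parabolic subgroups. For a closed normal subgroup $G_0$ of $L_J$, put
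$$H(J,G_0)=\{(ulg_0,\ u'l):u\in U_J,\ u'\in U_J^-,\ l\in L_J,\ g_0\in G_0\}.$$
Let $T_c$ and $T_\tau$ be the subtori of $T$ whose cocharacters span $\R c$ and $\tau^\perp$. All subgroups are taken with their reduced structure. The next lemma is well known over $\mathbb C$; see \cite[\S5]{BJ}.

\begin{lemma}\label{lem:stab}${}$
\begin{enumerate}[(i)]
\item The stabilizer of $x_c$ is $H(J_c,T_c)$.
\item For $\tau\in\mathcal F$, the stabilizer of $\varepsilon_\tau$ is $H(I_\tau\cup K_\tau,G_\tau)$, where $G_\tau$ is connected reductive, with maximal torus $T_\tau$ and simple roots $K_\tau$. In particular $\dim M_\tau=d_\tau$.
\item The orbits $M_\tau$, $\tau\in\mathcal F$, are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $J=J_c$, and take a cocharacter $v\in c^\circ$. It is centralized by $L_J$. As $t\to\infty$, conjugation by $v(t)^{-1}$ contracts $U_J$, and conjugation by $v(t)$ contracts $U_J^-$. So $H(J,T_c)$ fixes $x_c$. It has dimension $d+\dim c$, so it is the identity component of the stabilizer. The stabilizer then normalizes the unipotent radical $U_J\times U_J^-$, and hence lies in $P_J\times P_J^-$. Modulo $H(J,T_c)$, each of its elements has the form $(l,1)$ with $l\in L_J$. Since $(l,1)$ normalizes $H(J,T_c)$, the image of $l$ in $L_J/T_c$ is central. So $l\in T$, and $l$ lies in the stabilizer $T_c$ of $x_c\in\overline T$.

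(ii) Put $J=I_\tau\cup K_\tau$, and take a cocharacter $v\in\Omega(\tau,J)$. It has weight $0$ on $V_\tau$, and negative weights on $V'=\ker\varepsilon_\tau$. Hence $P_J$ preserves $V_\tau$ and $P_J^-$ preserves $V'$, while $U_J$ acts trivially on $V_\tau$ and $U_J^-$ acts trivially on $V/V'$. By Lemma \ref{lem:faces}(i), no larger parabolic subgroup preserves $V_\tau$ or $V'$. An equality $g\varepsilon_\tau=\varepsilon_\tau h$ forces $gV_\tau=V_\tau$ and $hV'=V'$. So the stabilizer is $H(J,G_\tau)$, where $G_\tau$ is the kernel of $L_J$ on $V_\tau$.

The weights of $V_\tau$ generate the group $\Lambda\cap\R\tau$, so $G_\tau\cap T=T_\tau$. The finite normal subgroup $G_\tau/G_\tau^0$ of $L_J/G_\tau^0$ is central, so it lies in the image of $T$. Thus $G_\tau=T_\tau G_\tau^0$ is connected. As a connected normal subgroup of $L_J$, it is reductive, and its roots are the roots of $L_J$ whose coroots lie in $\tau^\perp$. These are the roots generated by $K_\tau$.

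(iii) If $M_\sigma=M_\tau$, then $V_\sigma$ is a $B^+$-stable $G$-translate of $V_\tau$. As $B^+$ has only one fixed point on $G/P_J$, we get $V_\sigma=V_\tau$. Hence $\sigma=\tau$.
\end{proof}

\subsection{}\label{ss:ctau}
For each $\tau\in\mathcal F$, fix a cone $c(\tau)\in\Sigma^\circ$ of dimension $r-\dim\tau$ whose relative interior lies in $\Omega(\tau,I_\tau)$. Such a cone exists by Lemma \ref{lem:faces}(ii). By the same lemma, for $\sigma\in\mathcal F$ and $J'\subset K_\sigma$, the closure of $\Omega=\Omega(\sigma,I_\sigma\cup J')$ contains $c(\tau)$ if and only if
\begin{equation}\label{eq:cond}
\sigma\subset\tau\quad\text{and}\quad J'\subset K_\sigma\cap I_\tau .
\end{equation}
When this holds,
\begin{equation}\label{eq:euler}
\sum_{c\supset c(\tau),\ c^\circ\subset\Omega}(-1)^{\dim c}=(-1)^{r-\dim\sigma-|J'|},
\end{equation}
and otherwise the sum is empty. Indeed, intersect $\Omega$ with a small open ball centred at a point of $c(\tau)^\circ$. The result is an open cell, partitioned into open cells by the $c^\circ$ in the sum, and (\ref{eq:euler}) computes its Euler characteristic with compact supports. In particular,
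$$\overline{M_\tau}=\pi(X_{c(\tau)}^\circ)=\bigsqcup_{\sigma\subset\tau}M_\sigma .$$

\section{Calculation on intersection complexes}

\subsection{}
Theorem \ref{thm:coh} is insensitive to finite extensions of $k$. So we may assume that all objects of Section 3 are defined over $k$, and that all tori there are split. We work in the Grothendieck groups of mixed $\Ql$-complexes on $X^\circ$ and $M$. A class is determined by its trace functions over the fields $k_m$ \cite[1.1.2]{La}. Let $\LL$ be the twist by $\Ql(-1)$, and let $\DD$ be Verdier duality, so that $\DD\LL=\LL^{-1}\DD$. Let $[c]$ and $[\tau]$ be the classes of the constant sheaves on $O_c$ and $M_\tau$, extended by zero.

Let $c\in\Sigma^\circ$ and $\sigma=\tau_c$, and write $J_c=I_\sigma\cup J'$ with $J'\subset K_\sigma$. The stabilizers in Lemma \ref{lem:stab} are connected. By Lang's theorem, $H(k_m)$ is transitive on $O_c(k_m)$ and on $M_\sigma(k_m)$. A split reductive group of rank $r'$ with simple roots $J$ has $z^{n_J}(z-1)^{r'}W_J(z)$ points over $k_m$, where $z=q^m$. Therefore
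\begin{align*}
|O_c(k_m)|&=(z-1)^{r-\dim c}\,\frac{z^{n_{J_c}}W_\Pi(z)^2}{W_{J_c}(z)},\\
|M_\sigma(k_m)|&=(z-1)^{\dim\sigma}\,\frac{z^{n_{I_\sigma}}W_\Pi(z)^2}{W_{I_\sigma}(z)W_{K_\sigma}(z)^2}.
\end{align*}
Every fibre of $O_c(k_m)\to M_\sigma(k_m)$ has the quotient of these numbers as its cardinality. Hence
\begin{equation}\label{eq:push}
\pi_![c]=(\LL-1)^{r-\dim\sigma-\dim c}\ \LL^{n_{J'}}\,\frac{W_{K_\sigma}(\LL)^2}{W_{J'}(\LL)}\,[\sigma].
\end{equation}
In particular $\pi_![c(\tau)]=W_{K_\tau}(\LL)^2[\tau]$.

\begin{lemma}\label{lem:dual}
We have $\LL^{d_\tau}\DD[\tau]=\sum_{\sigma\subset\tau}\kappa_{\sigma\tau}(\LL)[\sigma]$.
\end{lemma}

\begin{proof}
Put $c_0=c(\tau)$. The orbit $O_{c_0}$ has dimension $d_\tau+2n_{K_\tau}$, and it is the complement of a simple normal crossing divisor in the smooth variety $X^\circ_{c_0}$. So
$$\LL^{d_\tau+2n_{K_\tau}}\DD[c_0]=\sum_{c_0\subset c\in\Sigma^\circ}(1-\LL)^{\dim c-\dim c_0}[c].$$
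Apply $\pi_!$, which commutes with $\DD$. The left side becomes $W_{K_\tau}(\LL)^2\LL^{d_\tau}\DD[\tau]$. On the right, use (\ref{eq:push}), and group the cones according to $\sigma=\tau_c$ and $J'$. By (\ref{eq:cond}) and (\ref{eq:euler}), the right side becomes
$$\sum_{\sigma\subset\tau}(1-\LL)^{\dim\tau-\dim\sigma}\,W_{K_\sigma}(\LL)^2\sum_{J'\subset K_\sigma\cap I_\tau}(-1)^{|J'|}\frac{\LL^{n_{J'}}}{W_{J'}(\LL)}\,[\sigma].$$
For any $J\subset\Pi$ we have $\sum_{J'\subset J}(-1)^{|J'|}W_J(z)/W_{J'}(z)=z^{n_J}$ \cite[1.11]{Hu}. Replacing $z$ by $1/z$ shows that the inner sum is $1/W_{K_\sigma\cap I_\tau}(\LL)$. The factor $W_{K_\tau}(\LL)^2$ multiplies trace functions by nonzero numbers, so we may cancel it.
\end{proof}

Let $\IC_\tau$ be the intersection complex of $\overline{M_\tau}$, normalized to be $\Ql$ in degree $0$ on $M_\tau$. It is pure of weight $0$ \cite[5.3.2]{BBD}, and $\LL^{d_\tau}\DD[\IC_\tau]=[\IC_\tau]$. The following argument is that of Kazhdan and Lusztig \cite{KL}.

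\begin{proposition}\label{prop:IC}
We have $[\IC_\tau]=\sum_{\sigma\subset\tau}P_{\sigma\tau}(\LL)[\sigma]$.
\end{proposition}

\begin{proof}
By equivariance, the cohomology sheaves of $\IC_\tau$ are lisse on each orbit. Let $\mathcal V_\sigma$ be their alternating sum on $M_\sigma$. We prove $\mathcal V_\sigma=P_{\sigma\tau}(\LL)[\sigma]$ by descending induction on $\sigma$. The case $\sigma=\tau$ is clear. For $\sigma\subsetneq\tau$, restrict the identity $[\IC_\tau]=\LL^{d_\tau}\DD[\IC_\tau]$ to $M_\sigma$. By induction and Lemma \ref{lem:dual}, we get
$$\mathcal V_\sigma=\LL^{d_\tau-d_\sigma}\mathcal V_\sigma^\vee+\Xi_{\sigma\tau}(\LL)[\sigma].$$
The sheaf $\mathcal H^i(\IC_\tau)$ has weights $\le i$, and it vanishes on $M_\sigma$ for $i\ge d_\tau-d_\sigma$. So $\mathcal V_\sigma$ has weights $<d_\tau-d_\sigma$, and $\LL^{d_\tau-d_\sigma}\mathcal V_\sigma^\vee$ has weights $>d_\tau-d_\sigma$. Now compare, at each closed point, the eigenvalues of weight $<d_\tau-d_\sigma$.
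\end{proof}

\begin{proposition}\label{prop:pure}
Let $f$ be nondegenerate.
\begin{enumerate}[(i)]
\item $H^i_c(G_{\bar k},\Lf)=0$ for $i\ne d$.
\item $H^i_c(M_{\bar k},\IC_\tau\otimes\Lf)$ vanishes for $i\ne d_\tau$, and is pure of weight $d_\tau$ for $i=d_\tau$.
\item $\chi_c(M_{\tau,\bar k},\Lf)=(-1)^{\dim\tau}\nu_\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a complex $\mathcal K$ on $M_{\bar k}$ \emph{good} if
$$H^*_c(M_{\bar k},\mathcal K\otimes\Lf)\to H^*(M_{\bar k},\mathcal K\otimes\Lf)$$
is bijective. Shifts, cones and direct summands of good complexes are good. Since $\pi$ is proper, Lemma \ref{lem:nd} and Proposition \ref{prop:AS}(i) show that $R\pi_*(\Ql|_{X_c^\circ})$ is good for each $c\in\Sigma^\circ$.

(i) Let $j:G\to X^\circ$ be the inclusion. The sheaf $j_!\Ql$ has a finite resolution by sums of the sheaves $\Ql|_{X_c^\circ}$. So $R(\pi j)_!\Ql$ is good. It is a sheaf in degree $0$, because $\pi j$ is quasi-finite. Artin's vanishing theorem on the affine variety $M$ gives the assertion for $i>d$. For $i<d$, it holds because $G$ is smooth and affine.

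(ii) The variety $X^\circ_{c(\tau)}$ is smooth, and it maps properly onto $\overline{M_\tau}$. The constant sheaf is generically a subsheaf of $R^0\pi_*(\Ql|_{X^\circ_{c(\tau)}})$. By the decomposition theorem \cite[5.3.8, 5.4.5]{BBD}, $\IC_\tau$ is a direct summand of $R\pi_*(\Ql|_{X_{c(\tau)}^\circ})$ over $\bar k$. Hence it is good. The complex $\IC_\tau\otimes\Lf[d_\tau]$ is perverse on an affine variety. So $H^i_c=0$ for $i<d_\tau$, and $H^i=0$ for $i>d_\tau$ \cite[4.1.1, 4.1.2]{BBD}. Moreover $H_c^{d_\tau}$ has weights $\le d_\tau$, and $H^{d_\tau}$ has weights $\ge d_\tau$ \cite[5.1.14]{BBD}.

(iii) By (\ref{eq:push}), $\chi_c(O_{c(\tau),\bar k},\Lf)=|W_{K_\tau}|^2\chi_c(M_{\tau,\bar k},\Lf)$. The orbit $O_{c(\tau)}$ has dimension $|R|+\dim\tau$. By Proposition \ref{prop:AS}(ii) and Proposition \ref{prop:chern} of the appendix, the left side is $(-1)^{\dim\tau}|W_{K_\tau}|^2\nu_\tau$.
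\end{proof}

\subsection{Proof of Theorem \ref{thm:coh}}
\emph{Step 1: (i) and (ii) for $\chi=1$.} For a mixed complex $\mathcal K$ on $M$, put
$$\mathcal E(\mathcal K)=\sum_{i,j}(-1)^j\dim\mathrm{Gr}^W_iH^j_c(M_{\bar k},\mathcal K\otimes\Lf)\,x^i .$$
This is additive, and $\mathcal E(\LL\mathcal K)=x^2\mathcal E(\mathcal K)$. Put $\tilde E_\tau=(-1)^{\dim\tau}\mathcal E([\tau])$. Note that $d_\tau\equiv\dim\tau$ modulo $2$. By Propositions \ref{prop:IC} and \ref{prop:pure}(ii),
$$\sum_{\sigma\subset\tau}(-1)^{\dim\tau-\dim\sigma}P_{\sigma\tau}(x^2)\tilde E_\sigma(x)$$
is a constant multiple of $x^{d_\tau}$. Setting $x=1$ and using Proposition \ref{prop:pure}(iii), we see that the constant is $b_\tau$. Hence $\tilde E_\tau=E_\tau$ for all $\tau$. Since $\pi_![c(\Delta)]=[\Delta]$ and $O_{c(\Delta)}=G$, Proposition \ref{prop:pure}(i) shows that $E_\Delta$ counts the weights of $H^d_c(G_{\bar k},\Lf)$.

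\emph{Step 2: (i) and (ii) in general.} We use induction on the order $n$ of $\chi$, which is prime to $p$. Replacing $G'$ by $G'/\ker\chi$ changes neither $\mathcal L_\chi$ nor the admissible faces. So assume that $\chi$ is faithful. Then $\theta_*\Ql=\bigoplus_{a\bmod n}\mathcal L_{\chi^a}$. The function $f\circ\theta$ is nondegenerate, since $\theta$ is \'etale. Step 1 for $G'$ therefore gives the vanishing in (i).

Let $\tilde E^{\chi^a}$ be the polynomial that counts the weights of $H^d_c(G_{\bar k},\mathcal L_{\chi^a}\otimes\Lf)$. The groups $G$ and $G'$ have the same $\mathcal F$, $d_\tau$ and $P_{\sigma\tau}$. If $\Lambda'$ is the character lattice of $T'$, the integrals for $G'$ are
$$[\Lambda'\cap\R\tau:\Lambda\cap\R\tau]\,\nu_\tau=|\Gamma/(\Gamma\cap T'_\tau)|\,\nu_\tau=\sum_{a\bmod n}\nu_\tau^{\chi^a}.$$
By Step 1 and linearity, $\sum_a\tilde E^{\chi^a}=\sum_aE^{\chi^a}$. By induction, we may cancel the terms with $\gcd(a,n)>1$.

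Now let $\gcd(a,n)=1$. Clearly $E^{\chi^a}=E^\chi$. Some automorphism of $\overline{\mathbb Q}$ fixes the values of $\psi$ and carries $\chi$ to $\chi^a$. For every $m$, it carries the sum twisted by $\chi_m$ to the sum twisted by $\chi_m^a$. These sums determine the Frobenius eigenvalues, because the cohomology lies in one degree. Conjugate numbers have the same weight, so $\tilde E^{\chi^a}=\tilde E^\chi$. We conclude that $\tilde E^\chi=E^\chi$. The dimension is $E^\chi(1)=\nu$.

\emph{Step 3: (iii).} By Proposition \ref{prop:IC}, we can write $[\Delta]=\sum_\tau Q_\tau(\LL)[\IC_\tau]$, where the $Q_\tau$ are entries of the inverse of the matrix $(P_{\sigma\tau})$. We have $Q_\Delta=1$, and $\deg Q_\tau<(d-d_\tau)/2$ for $\tau\ne\Delta$. Put $r_\tau=r-\dim\tau$, so that $d-d_\tau=r_\tau+2n_{K_\tau}$. Inverting (\ref{eq:E}) gives
\begin{equation}\label{eq:inv}
E^\chi(x)=\sum_\tau(-1)^{r_\tau}Q_\tau(x^2)\,b^\chi_\tau\,x^{d_\tau}.
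\end{equation}
So the coefficient of $x^d$ is $b_\Delta^\chi$.

We claim that the lowest term of $Q_\sigma(z)$ is $(-1)^{r_\sigma}z^{n_{K_\sigma}}$. Apply $\LL^d\DD$ to the expansion of $[\Delta]$, and take the coefficient of $[\sigma]$:
$$(1-z)^{r_\sigma}W_{K_\sigma}(z)=\kappa_{\sigma\Delta}(z)=\sum_{\tau\supset\sigma}z^{d-d_\tau}Q_\tau(1/z)P_{\sigma\tau}(z).$$
The left side has leading term $(-1)^{r_\sigma}z^{r_\sigma+n_{K_\sigma}}$. By descending induction, a term with $\tau\ne\sigma$ has degree less than
$$r_\tau+n_{K_\tau}+\frac{d_\tau-d_\sigma}2=\frac{r_\tau+r_\sigma}2+n_{K_\sigma}<r_\sigma+n_{K_\sigma}.$$
So the leading term comes from $\tau=\sigma$, which proves the claim.

Hence the summand of (\ref{eq:inv}) indexed by $\tau$ is $b^\chi_\tau x^{d-r_\tau}$ plus higher powers of $x$. By (\ref{eq:b}), $b_\tau^\chi=0$ if $\dim\tau<s$, and $b^\chi_\tau=\nu^\chi_\tau$ if $\dim\tau=s$. Finally $\nu_\tau>0$ by Proposition \ref{prop:chern}. This proves (iii). \qed

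\subsection{Examples}
(1) For $G=\mathrm{SL}_2$ and the $n$-th symmetric power, we have $\Delta=[-n,n]$ and $\Phi=\lambda-2$. Thus $\nu=2n^3-4n^2+4n$, while $\Vol(\Delta)=2n^3$. In general, the part of $\Phi^2$ of degree $d-r-1$ is $-4F^2\sum_{\alpha\in R^+}\rho(H_\alpha)/\lambda(H_\alpha)$. So if $G$ is not a torus, then $\nu<\Vol$ for all sufficiently large multiples of a given polytope.

(2) For $G=\mathrm{GL}_2$ and the symmetric powers of degree at most $n$, the polytope $\Delta$ has vertices $(0,0)$, $(n,0)$, $(0,n)$, and $\Phi=\lambda_1-\lambda_2-2$. The set $\mathcal F$ consists of the origin, one edge $\tau$, and $\Delta$. We find
$$\nu_{\{0\}}=1,\qquad \nu_\tau=2n^3-4n^2+4n,\qquad \nu=n^4-2n^3+2n^2,$$
and $P_{\{0\}\tau}=1+z$, $P_{\{0\}\Delta}=P_{\tau\Delta}=1$. Therefore
$$E(x)=(n-1)^4x^4+2(n-1)(n^2-n+1)x^3+x^2,$$
whereas $\Vol(\Delta)=n^4$. For $n=1$ this agrees with $\sum_{g\in\mathrm{GL}_2(k)}\psi(\mathrm{Tr}\,g)=q$.

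(3) Let $G=\mathrm{Sp}_{2n}$ act on an orthogonal sum of $n$ symplectic planes. Since $\nu$ depends only on the root datum and on $\Delta$, we may take $p$ odd and $k$ large. Let $A$ act on the $i$-th plane by a scalar $a_i$, where the $a_i^2$ are distinct and nonzero. Write $*$ for the symplectic adjoint.

A matrix $B$ is critical for $\phi_A$ on its orbit exactly when $AB=B^*A$ and $BA=AB^*$. Then $B$ commutes with $A^2$, and hence with $A$. So $B=B^*$, and $B$ is a scalar on each plane. On the orbit of $e(\tau)$ with $0\notin\tau$ we have $B\ne0$ and $BB^*=0$, so there is no critical point. Thus $f$ is nondegenerate. On $G$ there are $2^n$ critical points, which act by $\pm1$ on each plane. The Hessian at such a point has eigenvalues $\pm a_i\pm a_j$ for $i\ne j$, and $\pm2a_i$, so it is invertible.

Here $X^\circ=G$. So these points are all the zeros of the section $\mathrm df$ of $\Omega^1_X(\log(X-G))(Z)$, and they are simple. Proposition \ref{prop:chern} gives $\nu=2^n$. On the other hand, direct integration gives
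$$\Vol(\Delta)=\det\left(\binom{2i+2j-2}{2i-1}\right)_{1\le i,j\le n},$$
which is $2$, $24$, $1744$ for $n=1,2,3$.

\section{Appendix}

Over $\mathbb C$ and for $\tau=\Delta$, the next formula is equivalent to one of Kiritchenko \cite{Ki}, who proved it with the algorithm of De Concini and Procesi. We use localization instead, which works in any characteristic.

\begin{proposition}\label{prop:chern}
Let $\tau\in\mathcal F$, $c=c(\tau)$ and $n=\dim X_c$. Then
$$\int_{X_c}c_n\big(\Omega^1_{X_c}(\log D_c)\otimes\varphi^*\mathcal O(1)\big)=|W_{K_\tau}|^2\nu_\tau>0 .$$
\end{proposition}

\begin{proof}
Put $\zeta=c_1(\varphi^*\mathcal O(1))$. We show that for $t>0$,
\begin{equation}\label{eq:goal}
\int_{X_c}c\big(\Omega^1_{X_c}(\log D_c)\big)\,e^{t\zeta}=\int_{t\tau\cap\mathfrak C}\Phi(\lambda)^2\,\mathrm d\lambda .
\end{equation}
Integrating against $e^{-t}\mathrm dt$ then gives the formula. To simplify notation we take $t=1$. In general one replaces $\tau$ by $t\tau$, and each vertex $\lambda_{c'}$ by $t\lambda_{c'}$.

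\emph{Step 1: localization.} We use the following formula \cite{EG}. Let a torus act on a smooth proper variety with finitely many fixed points. Restrict an equivariant class to each fixed point, divide by the product of the tangent weights, and sum. The result is a polynomial whose constant term is the integral of the class.

By Lemma \ref{lem:stab}(i), the stabilizer of $x_{c'}$ has rank $r+\dim c'$, and it is $B^+\times B^-$ if $c'$ is maximal. So the fixed points of $T\times T$ on $X_c$ are the $(W\times W)$-translates of the $x_{c'}$ with $c'\supset c$ maximal. For such $c'$, take the basis of $\Lambda$ dual to the primitive generators of $c'$. Let $\mu_{c',i}$ be those of its members that vanish on $c$; they form a basis of $\Lambda\cap\R\tau$.

Take equivariant parameters $\xi,\eta\in\Lambda^\vee_\R$, corresponding to the element $(e^{-\xi},e^\eta)$. By (\ref{eq:cell}), the tangent weights of $X_c$ at $x_{c'}$ are $\alpha(\xi)$ and $\alpha(\eta)$ for $\alpha\in R^+$, together with the $\mu_{c',i}(\xi+\eta)$. The weights of $\Omega^1_{X_c}(\log D_c)$ are $-\alpha(\xi)$, $-\alpha(\eta)$ and zeros. The weight of $\varphi^*\mathcal O(1)$ is $\lambda_{c'}(\xi+\eta)$. Put
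$$\Theta_J(\xi)=\prod_{\alpha\in R_J^+}\frac{1-\alpha(\xi)}{\alpha(\xi)},\qquad \Theta=\Theta_\Pi,\qquad \mathcal B(\xi)=\sum_{c'}\frac{e^{\lambda_{c'}(\xi)}}{\prod_i\mu_{c',i}(\xi)} .$$
Then the left side of (\ref{eq:goal}) is the constant term of
\begin{equation}\label{eq:loc}
\sum_{w,w'\in W}\Theta(w\xi)\,\Theta(w'\eta)\,\mathcal B(w\xi+w'\eta).
\end{equation}

\emph{Step 2: decomposition of $\mathcal B$.} Put $I=I_\tau$, and let $h$ be the support function of $\tau$. Consider the polyhedron
$$\mathcal P=\tau-\sum_{\alpha\in I}\R_{\ge0}\,\alpha\ \subset\ \R\tau .$$
It contains no line. Its support function is $h$ on the cone $C=\{v:\alpha(v)\ge0\text{ for }\alpha\in I\}$, and is infinite elsewhere. Modulo $\R c=\tau^\perp$, the cones $c'\supset c$ form a regular fan with support $C$, and $h=\lambda_{c'}$ on each maximal cone $c'$. So this fan subdivides the normal fan of $\mathcal P$. By Brion's formula \cite{Br,Ba}, for general $\xi$ in the interior of $C$,
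$$\mathcal B(\xi)=\int_{\mathcal P}e^{\lambda(\xi)}\,\mathrm d\lambda .$$

Project $\lambda\in\R\tau$ to the nearest $I$-dominant point $\mu\in\R\tau$, for a $W$-invariant metric. This gives a unique expression
$$\lambda=\mu-\sum_{\alpha\in J}a_\alpha\alpha,\qquad J\subset I,\quad a_\alpha>0,\quad \mu(H_\alpha)=0\ \text{ for }\alpha\in J,$$
with $\mu$ $I$-dominant. We claim that $\lambda\in\mathcal P$ if and only if $\mu\in\tau$. One direction is clear. For the other, let $\lambda\in\mathcal P$ and $v\in C$, and let $\bar v\in C$ be the average of $v$ over $W_J$. As $h$ is convex and $W_I$-invariant,
$$\mu(v)=\mu(\bar v)=\lambda(\bar v)\le h(\bar v)\le h(v).$$
Since $\mu$ is $I$-dominant, the inequality $\mu\le h$ extends from $C$ to its $W_I$-translates. So $\mu\in\tau$.

With Lemma \ref{lem:faces}(iii), this gives
$$\mathcal B(\xi)=\sum_{J\subset I}\frac{g_J(\xi)}{\prod_{\alpha\in J}\alpha(\xi)},$$
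where $g_J(\xi)$ is the integral of $e^{\mu(\xi)}$ over the $W_J$-fixed part of $\tau\cap\mathfrak C$, for a suitable Lebesgue measure. In particular $g_\emptyset(\xi)=\int_{\tau\cap\mathfrak C}e^{\lambda(\xi)}\mathrm d\lambda$.

\emph{Step 3: the terms with $J\ne\emptyset$ contribute nothing to (\ref{eq:loc}).} The function $\Theta/\Theta_J$ is $W_J$-invariant, and $g_J(w\xi+w'\eta)=g_J(\xi+\eta)$ for $w,w'\in W_J$. Summing over cosets of $W_J\times W_J$, we see that it suffices to prove
$$\sum_{w,w'\in W_J}\frac{\Theta_J(w\xi)\,\Theta_J(w'\eta)}{\prod_{\alpha\in J}\alpha(w\xi+w'\eta)}=0 .$$
Consider the wonderful compactification of the adjoint group with simple roots $J$. Its fan has one maximal cone, with dual basis $J$. By the computation of Step 1, our sum is the localization sum for the total Chern class of its logarithmic cotangent bundle. So the sum is a polynomial. All its homogeneous components have degree $\le-|J|<0$, so it is zero.

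\emph{Step 4: the term $J=\emptyset$.} Its contribution is $\int_{\tau\cap\mathfrak C}\mathcal A(\lambda,\xi)\mathcal A(\lambda,\eta)\,\mathrm d\lambda$, where
$$\mathcal A(\lambda,\xi)=\sum_{w\in W}\Theta(w\xi)e^{\lambda(w\xi)}=\prod_{\alpha\in R^+}(1-\partial_\alpha)\ \frac{\sum_w(-1)^{l(w)}e^{\lambda(w\xi)}}{\prod_{\alpha\in R^+}\alpha(\xi)}$$
and the derivatives act on $\lambda$. The last quotient is an entire function. As in the proof of Weyl's dimension formula, its value at $\xi=0$ is $F(\lambda)$. So $\mathcal A(\lambda,0)=\Phi(\lambda)$, and (\ref{eq:goal}) follows.

Finally, $\Phi(0)$ is the part of degree zero of $\sum_w\Theta(w\xi)$, which is $(-1)^{|R^+|}|W|$. So $\Phi$ does not vanish identically on $\R\tau$, and $\nu_\tau>0$ by Lemma \ref{lem:faces}(iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS1} A. Adolphson, S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989), 367--406.

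\bibitem{AS2} A. Adolphson, S. Sperber, \emph{Twisted exponential sums and Newton polyhedra}, J. Reine Angew. Math. 443 (1993), 151--177.

\bibitem{Ba} A. Barvinok, \emph{Integer points in polyhedra}, European Mathematical Society, 2008.

\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem{Br} M. Brion, \emph{Points entiers dans les poly\`edres convexes}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 653--663.

\bibitem{BJ} M. Brion, R. Joshua, \emph{Intersection cohomology of reductive varieties}, J. Eur. Math. Soc. 6 (2004), 465--481.

\bibitem{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{SGA} P. Deligne, \emph{Cohomologie \'etale} (SGA $4\frac12$), Lecture Notes in Math. 569, Springer, 1977.

\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980), 137--252.

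\bibitem{DL} J. Denef, F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991), 275--294.

\bibitem{EG} D. Edidin, W. Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. 120 (1998), 619--636.

\bibitem{Fu} L. Fu, \emph{Weights of twisted exponential sums}, Math. Z. 262 (2009), 449--472.

\bibitem{FL} L. Fu, X. Li, \emph{Hypergeometric $\mathcal D$-modules and exponential sums for reductive groups}, arXiv:2411.11215.

\bibitem{FLL} L. Fu, X. Li, C. Liu, \emph{Arithmetic hypergeometric $\mathcal D$-modules and exponential sums on reductive groups}, arXiv:2608.00470.

\bibitem{Hu} J. Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem{Kato} K. Kato, \emph{Class field theory, $\mathcal D$-modules, and ramification on higher dimensional schemes, Part I}, Amer. J. Math. 116 (1994), 757--784.

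\bibitem{Katz} N. Katz, \emph{Sommes exponentielles}, Ast\'erisque 79 (1980).

\bibitem{KL} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980), 185--203.

\bibitem{Ki} V. Kiritchenko, \emph{On intersection indices of subvarieties in reductive groups}, Moscow Math. J. 7 (2007), 489--505.

\bibitem{La} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987), 131--210.

\bibitem{Sa} T. Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu 8 (2009), 769--829.

\end{thebibliography}

\end{document}
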